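\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\mt}{\mathsf{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ltr}{ltr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Renormalized quantum invariants at roots of unity do not detect split links}
\author{Claude}
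\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no link invariant obtained from a modified trace on a finite ribbon category over $\mathbb{C}$ detects split links, or even the unlink. Specifically, if the $n$-th power of the twist is unipotent, then every such invariant takes the same value on the torus link $T(3,3n)$ as on the three component unlink. This holds even when the twist has infinite order. The Whitehead double of $T(3,3n)$ plays the same role for invariants with continuous colors. In particular, any finite collection of multivariable Akutsu--Deguchi--Ohtsuki invariants, and of their higher rank analogs, vanishes identically on infinitely many non-split links.

The main step is a localization theorem, which says that $(n,1)$-cabling sees the Grothendieck ring only through its local factor at the dimension character. We prove it by comparing two congruences modulo infinitely many primes.
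\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\C$ be a ribbon tensor category which is not semisimple. The Reshetikhin--Turaev invariant of a link vanishes as soon as one of its colors lies in a proper tensor ideal $\I\subset\C$. Geer, Patureau-Mirand, and Turaev showed how to recover the lost information by cutting the link open and applying a modified trace $\mt$ on $\I$ \cite{gpt09,gkp11,gpv13}. The resulting \emph{renormalized invariants} $F'_{\mt}$ include the Alexander polynomial, the Kashaev invariants \cite{mm01}, the Akutsu--Deguchi--Ohtsuki (ADO) invariants \cite{ado92} and their higher rank versions \cite{gp18}. They also include the link invariants which underlie the nonsemisimple TQFTs of \cite{dggpr22}.

Each of these invariants vanishes on split links colored by $\I$. We are concerned with the converse problem. Is there a finite ribbon category, or a quantum group at a root of unity, whose renormalized invariant vanishes \emph{only} on split links? Is there at least one which recognizes the unlinks?

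The familiar ways of producing counterexamples do not decide this. The Alexander polynomial vanishes on boundary links for homological reasons, but other renormalized invariants see beyond the Alexander module. Harper's $\mathfrak{sl}_3$ polynomial, for instance, is nontrivial on the untwisted Whitehead double of the trefoil \cite{harper26}. For a ribbon fusion category the twist has finite order, so that some number of full twists is invisible. Outside of the semisimple setting a power of the twist is only unipotent \cite{etingof02}, and typically no number of full twists is invisible.

The closest results which we know of concern particular invariants. Thistlethwaite \cite{thistlethwaite01} and Eliahou, Kauffman, and Thistlethwaite \cite{ekt03} found nontrivial links with the Jones polynomial of an unlink. Van der Veen found non-split Whitehead chains whose $N$-th Kashaev invariant vanishes for all even $N$ \cite{vdveen08}. In the positive direction, Friedl and Vidussi proved that the whole family of twisted Alexander polynomials does detect split links \cite{fv17}. In this text we answer both of the above questions in the negative, by one construction which applies to all such categories.

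\subsection{Results}

We work over $\mathbb{C}$. Let $T(m,mn)$ be the closure of $n$ full twists on $m$ strands. Any two of its $m$ components have linking number $n$, so that it is non-split for $n>0$. By a \emph{period} of a ribbon category we mean an integer $n>0$ for which $\theta^n$ is the identity on every simple object. All finite ribbon categories admit a period \cite{etingof02}.

\begin{theoremA}[\ref{thm:unlink}]
Let $\C$ be a finite ribbon category with period $n$, and $\mt$ be a modified trace on an ideal $\I\subseteq\C$. For every $m\geq 3$, every framing, and every coloring by objects in $\I$, the invariant $F'_{\mt}$ takes the same value on $T(m,mn)$ as on the $m$ component unlink. This value is $0$ when $\I$ is proper.
\end{theoremA}

We assume neither modularity nor unimodularity. Behind the theorem is the identity
\[
\mt(\theta^n_{P\ot Q\ot Y})=\dim(Y)\ \mt(\theta^n_{P\ot Q}),
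\]
which holds for all $P$ and $Q$ in $\I$ and all $Y$ in $\C$ (Theorem \ref{thm:release}). So, once two strands are colored by the ideal, any further strand may be pulled out of the twist.

We prove these results for a somewhat larger class of categories, which contains the degree zero part of the category of weight modules over an unrolled quantum group. This allows us to treat generic colors as well. Let $L_n$ be the link obtained by replacing each component of $T(3,3n)$ with its untwisted Whitehead double. These links are non-split and pairwise distinct for $n\geq 2$.

\begin{theoremA}[\ref{thm:ado}]
Consider the renormalized invariant of an unrolled quantum group at a root of unity $q$, as in Section \ref{sect:unrolled}. If $q^n=1$ then this invariant vanishes on $L_n$, for all colorings by simple projective modules. In particular, the $r$-th multivariable ADO invariant of $L_n$ is identically zero whenever $2r$ divides $n$.
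\end{theoremA}

Since multiples of a period are periods, both theorems apply to any finite collection of invariants at once.

\subsection{Localization, and what remains}

An unknotted loop colored by $X$, which winds $n$ times around a strand, defines an endomorphism $v_n(X)$ of the identity functor. It depends only on the class of $X$ in the Grothendieck ring. Theorem \ref{thm:local} says that, for a period $n$, the map $v_n$ vanishes on all local factors of the complexified ring except for the one at the dimension character.

The proof has three ingredients. For a large prime $p$, unipotence of the twist gives $v_{pn}(X)\equiv v_0(X)$ modulo $p$. A cyclic symmetry relates $v_{pn}(X)$ to $v_n(X^{\ot p})$ modulo $p$. Finally, for infinitely many $p$, the class of $X^{\ot p}$ is congruent to the semisimple part of the class of $X$. We are left with one congruence which holds at infinitely many primes, and hence with an equality.

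Several of these ideas have precedents. Our cabling formula is a nonsemisimple form of the formula of Rosso and Jones \cite{rj93}, and its coefficients are analogs of the generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{ns10}. Congruences from a symmetry of prime order go back, in knot theory, to Murasugi \cite{murasugi71}. They were applied to indicators by Kashina, Sommerh\"auser, and Zhu \cite{ksz06}. For the ideal of projectives in a modular category, Lemma \ref{lem:swap} amounts to the fact that the Higman ideal is killed by the radical of the center (cf.\ \cite{cw08,gr20}).

Our examples have at least three components and are not hyperbolic. We do not settle the corresponding problem for two component links or for hyperbolic links, nor the problem of unknot detection. The links $T(2,2n)$ do not work in general (see Section \ref{sect:example}).

\subsection{Structure}

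Section \ref{sect:cats} fixes conventions. In Sections \ref{sect:encircle} and \ref{sect:cable} we introduce encircling operators and give two formulas for $v_n$. Section \ref{sect:local} contains the localization theorem. We apply it to torus links in Section \ref{sect:torus}, and to generic colors in Section \ref{sect:generic}. Appendix \ref{sect:additive} proves additivity of partial traces.

\section{Categories and traces}
\label{sect:cats}

\subsection{Ribbon tensor categories}

A tensor category is a $\mathbb{C}$-linear, locally finite, abelian, rigid monoidal category with simple unit $\unit$ \cite{egno15}. Its objects have finite length, its simple objects have only scalar endomorphisms, and its tensor product is biexact. It is finite if it has enough projectives and finitely many simples. We suppress associators and write $1$ for identity maps.

In a ribbon category we denote the braiding by $c$, the twist by $\theta$, and the double braiding by $M_{W,Y}=c_{Y,W}c_{W,Y}$. Thus
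\begin{equation}\label{eq:balance}
\theta_{W\ot Y}=M_{W,Y}(\theta_W\ot\theta_Y).
\end{equation}
The hexagon axioms give
\begin{equation}\label{eq:M1}
M_{W,Y\ot X}=(c_{Y,W}\ot 1_X)(1_Y\ot M_{W,X})(c_{W,Y}\ot 1_X).
\end{equation}
By naturality of $c_{W\ot X,Y}=(c_{W,Y}\ot 1_X)(1_W\ot c_{X,Y})$ with respect to $M_{W,X}$, it follows that
\begin{equation}\label{eq:M2}
M_{W,Y\ot X}(1_W\ot c_{X,Y})=(M_{W,Y}\ot 1_X)(1_W\ot c_{X,Y})(M_{W,X}\ot 1_Y).
\end{equation}

\subsection{Partial traces}

For an endomorphism $F$ of $W\ot Y$ we let $\ptr_Y(F)\in\End(W)$ denote its right partial trace. For an endomorphism $G$ of $Y\ot W$ we let $\ltr_Y(G)$ denote its left partial trace. At $W=\unit$ both recover the categorical trace $\tr$. We use the usual rules for partial traces freely, along with the identities
\begin{equation}\label{eq:isotopy}
\ptr_X(c_{X,X})=\theta_X\quad\text{and}\quad \ltr_Y(G)=\ptr_Y(c_{Y,W}\,G\,c_{Y,W}^{-1}).
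\end{equation}
These are isotopies of ribbon graphs \cite{turaev10}. In the second, one swings the closing arc across the front of the coupon $G$.

\begin{proposition}\label{prop:additive}
Let $0\to Y'\to Y\to Y''\to 0$ be an exact sequence in a ribbon tensor category. Suppose that an endomorphism $F$ of $W\ot Y$ restricts to $F'$ on $W\ot Y'$ and induces $F''$ on $W\ot Y''$. Then
\[
\ptr_Y(F)=\ptr_{Y'}(F')+\ptr_{Y''}(F'').
\]
\end{proposition}

This is well known, and a proof is included in Appendix \ref{sect:additive}.

Any endomorphism $g$ of an object $Y$ preserves some composition series. Indeed, for $Y\neq 0$ choose a simple $b$ with $\Hom(b,Y)\neq 0$. An eigenvector for $g$ in this space provides a $g$-stable simple subobject, and one proceeds by induction on the length. We call such a series a \emph{$g$-flag}. It has simple factors $b_i$, on which $g$ acts by scalars $\lambda_i$.

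\subsection{Modified traces and renormalized invariants}

An ideal $\I$ in a linear ribbon category is a full subcategory which is closed under retracts and under tensoring with arbitrary objects. A modified trace on $\I$ \cite{gkp11} is a family of linear maps $\mt_X:\End(X)\to\mathbb{C}$, for $X$ in $\I$, which satisfies
\[
\mt_X(gf)=\mt_{X'}(fg)\quad\text{and}\quad \mt_{X\ot Y}(F)=\mt_X(\ptr_Y F).
\]
Here $f:X\to X'$ and $g:X'\to X$ are maps in $\I$, and $Y$ is arbitrary.

Given a framed oriented link $L$ colored by $\I$, one cuts a component open, applies the Reshetikhin--Turaev functor, and then applies $\mt$. The result $F'_{\mt}(L)$ is independent of the cut \cite{gpt09,gpv13}. In particular, if $L$ is the closure of a tangle whose Reshetikhin--Turaev operator is $F$, then $F'_{\mt}(L)=\mt(F)$.

\begin{lemma}\label{lem:proper}
Suppose that $\End(\unit)=\mathbb{C}$ and that $\I$ is a proper ideal. Then $\tr(g)=0$ for every endomorphism $g$ of an object $X$ in $\I$.
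\end{lemma}

\begin{proof}
The scalar $\tr(g)$ is a composite $\unit\to X\ot X^\ast\to\unit$. Were it nonzero the unit, and hence every object, would lie in $\I$.
\end{proof}

\section{Encircling operators}
\label{sect:encircle}

In this section $\C$ is a ribbon tensor category. We study the operators obtained by placing a colored loop around a strand, and state our finiteness hypothesis in terms of them.

\subsection{Basic properties}

For an endomorphism $g$ of $Y$ we define
\[
s(Y,g)_W=\ptr_Y\big(M_{W,Y}(1_W\ot g)\big),\qquad s(Y)=s(Y,1).
\]
These are elements in the commutative algebra $\End(id_{\C})$. Evaluation at the unit defines an algebra map
\[
\dim:\End(id_{\C})\to\mathbb{C}
\]
for which $\dim s(Y,g)=\tr(g)$.

\begin{lemma}\label{lem:s}
\begin{enumerate}
\item For a $g$-flag with factors $b_i$ and scalars $\lambda_i$ we have $s(Y,g)=\sum_i\lambda_i s(b_i)$. In particular $s(Y,g)=0$ when $g$ is nilpotent.
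\item We have $s(Y\ot X,g\ot h)=s(Y,g)s(X,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Proposition \ref{prop:additive} and naturality of $M$. For (2), equation \eqref{eq:M1} gives
\[
\ptr_X\big(M_{W,Y\ot X}(1\ot g\ot h)\big)=c_{Y,W}\big(1\ot s(X,h)_W\big)c_{W,Y}(1\ot g)=M_{W,Y}\big(s(X,h)_W\ot g\big),
\]
and we apply $\ptr_Y$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $\mt$ be a modified trace on $\I$, and take $W$ and $Q$ in $\I$. For any $g$ in $\End(Q)$ and any nilpotent $h$ in $\End(W)$ we have $\mt_W(s(Q,g)_W\,h)=0$.
\end{lemma}

\begin{proof}
Conjugation by $c_{W,Q}$ sends $M_{W,Q}(h\ot g)$ to $M_{Q,W}(g\ot h)$. Hence
\[
\mt_W\big(s(Q,g)_W\,h\big)=\mt_{W\ot Q}\big(M_{W,Q}(h\ot g)\big)=\mt_{Q\ot W}\big(M_{Q,W}(g\ot h)\big)=\mt_Q\big(s(W,h)_Q\,g\big).
\]
The last expression vanishes by Lemma \ref{lem:s} (1).
\end{proof}

\subsection{Quasi-finite categories}

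Let $R\subseteq\End(id_{\C})$ be the $\mathbb{Z}$-span of the operators $s(Y)$, and let $A$ be their $\mathbb{C}$-span. By Lemma \ref{lem:s}, $R$ is a quotient of the Grothendieck ring, and $A$ is a subalgebra which contains all of the $s(Y,g)$.

\begin{definition}
We call $\C$ \emph{quasi-finite} if it admits a period and $R$ is finitely generated as an abelian group.
\end{definition}

In this case $R$ is free of finite rank and $A$ is finite-dimensional. For a period $n$, the automorphism $\theta^n$ is unipotent on every object, since it acts trivially on composition factors. Hence $(\theta_Y^n-1)g$ is nilpotent for any $g$, and
\begin{equation}\label{eq:framing}
s(Y,\theta_Y^ng)=s(Y,g).
\end{equation}

\begin{lemma}\label{lem:finite}
Any finite ribbon category is quasi-finite.
\end{lemma}

\begin{proof}
The group $R$ is spanned by the finitely many $s(b)$ with $b$ simple. By \cite[Theorem 4.1]{etingof02}, the Casimir automorphism of a braided finite tensor category over $\mathbb{C}$ has a unipotent power on each object. In a ribbon category this automorphism is $\theta^{\pm 2}$, depending on conventions. So $\theta$ acts on each of the finitely many simples by a root of unity.
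\end{proof}

\section{Rotations and cabling}
\label{sect:cable}

The link $T(2,2n)$ can be drawn so that either one of its components is a closed $n$-strand braid around the other. We record the two resulting formulas for its operator.

\subsection{The rotation operator}

For objects $U$ and $V$ take $r_{U,V}=c_{U,V}(\theta_U\ot 1_V)$. For $n\geq 1$ we define the automorphism
\[
\rho_n(X)=r_{X,X^{\ot(n-1)}}:X^{\ot n}\to X^{\ot n}.
\]

\begin{lemma}\label{lem:rho}
For all $n,p\geq 1$ we have $\rho_n(X)^n=\theta_{X^{\ot n}}$ and $\rho_{pn}(X)^p=\rho_n(X^{\ot p})$.
\end{lemma}

\begin{proof}
By the hexagon axioms and naturality,
\[
c_{V,W\ot U}\,c_{U,V\ot W}=(1_W\ot c_{V,U})\,c_{V\ot U,W}\,(c_{U,V}\ot 1_W)=c_{U\ot V,W}(M_{U,V}\ot 1_W).
\]
Together with \eqref{eq:balance} this gives $r_{V,W\ot U}\,r_{U,V\ot W}=r_{U\ot V,W}$. So by induction
\[
\rho_n(X)^j=r_{X^{\ot j},X^{\ot(n-j)}}\qquad\text{for }1\leq j\leq n,
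\]
and both claims follow.
\end{proof}

\begin{lemma}\label{lem:markov}
For all objects $W$ and $X$, and all $n\geq 1$, we have an equality
\[
\ptr_{X^{\ot(n-1)}}\big(M_{W,X^{\ot n}}(1_W\ot\rho_n(X))\big)=M_{W,X}^n(1_W\ot\theta_X^n)
\]
of endomorphisms of $W\ot X$.
\end{lemma}

\begin{proof}
Write $M=M_{W,X}$, and note that $M$ commutes with $1\ot\theta_X$. For $f$ in $\End(W\ot X)$ take
\[
G_n(f)=M_{W,X^{\ot n}}(1_W\ot c_{X,X^{\ot(n-1)}})(f\ot 1).
\]
Suppose $n\geq 2$. We apply \eqref{eq:M2} with $Y=X^{\ot(n-1)}$, and split the last crossing off of $c_{X,Y}$, to get
\[
G_n(f)=(M_{W,Y}\ot 1_X)(1\ot c_{X,X})(H\ot 1_X),\quad\text{where}\ \ H=(1_W\ot c_{X,X^{\ot(n-2)}})(Mf\ot 1).
\]
By \eqref{eq:isotopy} the partial trace over the last factor is $M_{W,Y}(1\ot\theta_X)H$. After moving $\theta_X$ through the braiding we find that
\[
\ptr_XG_n(f)=G_{n-1}\big((1\ot\theta_X)Mf\big).
\]
Since $G_1(f)=Mf$, it follows that $\ptr_{X^{\ot(n-1)}}G_n(f)=M^n(1\ot\theta_X^{n-1})f$. Now take $f=1\ot\theta_X$.
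\end{proof}

\subsection{Two formulas}

For $n\geq 0$ and $g$ in $\End(X)$ we define
\[
v_n(X,g)_W=\ptr_X\big(M_{W,X}^n(1\ot\theta_X^ng)\big),\qquad v_n(X)=v_n(X,1).
\]
By \eqref{eq:balance} this is the same as saying that
\begin{equation}\label{eq:v}
\ptr_X\big(\theta^n_{W\ot X}(1\ot g)\big)=v_n(X,g)_W\,\theta_W^n.
\end{equation}
For $z$ in $A$ and $n\geq 1$ we also define the \emph{cable} $z^{[n]}$ by
\begin{equation}\label{eq:cable}
z^{[n]}_W=\ptr_{W^{\ot(n-1)}}\big(z_{W^{\ot n}}\,\rho_n(W)\big)\,\theta_W^{-n}.
\end{equation}
This expression is $\mathbb{C}$-linear in $z$.

\begin{proposition}\label{prop:two}
\begin{enumerate}
\item For any $n\geq 1$ we have $v_n(X)=s(X^{\ot n},\rho_n(X))$.
\item For any period $n$ we have $v_n(X,g)=s(X,g)^{[n]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply $\ptr_X$ to Lemma \ref{lem:markov}. For (2), exchange the roles of $W$ and $X$ in that lemma and compose with $h\ot 1$, where $h=\theta_X^ng$. This gives
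\[
\ptr_{W^{\ot(n-1)}}\big(M_{X,W^{\ot n}}(h\ot\rho_n(W))\big)=M_{X,W}^n(h\ot\theta_W^n).
\]
We apply $\ltr_X$, which commutes with right partial traces, and use \eqref{eq:isotopy} on both sides. The result is
\[
\ptr_{W^{\ot(n-1)}}\big(s(X,h)_{W^{\ot n}}\,\rho_n(W)\big)=v_n(X,g)_W\,\theta_W^n.
\]
Finally $s(X,h)=s(X,g)$ by \eqref{eq:framing}.
\end{proof}

\section{The localization theorem}
\label{sect:local}

Throughout this section $\C$ is quasi-finite and $n$ is a period.

\subsection{Main conclusion}

The algebra $R\ot\mathbb{C}$ is a product of local algebras. Its primitive idempotents $\varepsilon_\chi$ are indexed by the ring maps $\chi:R\to\mathbb{C}$, one of which is $\dim$. We write $y\mapsto\bar{y}$ for the surjection $R\ot\mathbb{C}\to A$, and take
\[
e=\bar{\varepsilon}_{\dim}\in A.
\]
Note that $ez$ is nilpotent for any $z$ in $A$ with $\dim z=0$.

\begin{theorem}\label{thm:local}
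For all $z$ in $A$ we have $z^{[n]}=(ez)^{[n]}$.
\end{theorem}

We prove the theorem after establishing two lemmas and an arithmetic proposition.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:ideal}
The kernel of the map $z\mapsto z^{[n]}$ is an ideal in $A$.
\end{lemma}

\begin{proof}
Consider $\theta^n_{W\ot Y\ot X}$. We can take the partial trace over $Y\ot X$ all at once, or first over $X$ and then over $Y$. By \eqref{eq:v} and Proposition \ref{prop:two} (2), this gives
\[
(s(Y)z)^{[n]}_W\,\theta_W^n=\ptr_Y\big(z^{[n]}_{W\ot Y}\,\theta^n_{W\ot Y}\big)
\]
for $z=s(X)$. By linearity the equation holds for all $z$ in $A$. So if $z$ is in the kernel then so is $s(Y)z$.
\end{proof}

\begin{lemma}\label{lem:poly}
For any $X$, the sequence $j\mapsto v_{jn}(X)$, $j\geq 0$, is a polynomial function with values in $A$. Its value at $0$ is $\dim(X)\cdot 1$.
\end{lemma}

\begin{proof}
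The value at $0$ is clear, and the other values lie in $A$ by Proposition \ref{prop:two} (1). Since $A$ is finite-dimensional and $\C$ has direct sums, there is an object $W$ for which the map $A\to\End(W)$ is injective. The operator
\[
M^n_{W,X}(1\ot\theta_X^n)=\theta^n_{W\ot X}(\theta_W^{-n}\ot 1)
\]
is a product of commuting unipotent operators. So its $j$-th power is polynomial in $j$, as is the partial trace $v_{jn}(X)_W$ of that power.
\end{proof}

\subsection{Semisimple parts}

Any $x$ in $R\ot\mathbb{C}$ decomposes as $x=x_{ss}+x_{nil}$, where
\[
x_{ss}=\sum_\chi\chi(x)\varepsilon_\chi
\]
and $x_{nil}$ is nilpotent. The map $x\mapsto x_{ss}$ is linear.

\begin{proposition}\label{prop:ss}
For all $x$ in $R\ot\mathbb{C}$ we have $(\bar{x}_{ss})^{[n]}=\dim(x)\cdot 1$.
\end{proposition}

\begin{proof}
By linearity we may assume that $x=s(X)$ for an object $X$.

Let $\cO\subset\Qbar\subset\mathbb{C}$ be the ring of all algebraic integers. For $k\geq 1$ we have $\rho_k(Y)^k=\theta_{Y^{\ot k}}$, so that the scalars in a $\rho_k(Y)$-flag are roots of unity. Hence, by Proposition \ref{prop:two} (1) and Lemma \ref{lem:s},
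\begin{equation}\label{eq:integral}
v_k(Y)\ \text{lies in the $\cO$-span of $R$, for all $Y$ and all $k\geq 1$.}
\end{equation}
Let $E\subseteq A$ be the $\Qbar$-span of $R$. It is stable under $z\mapsto z^{[n]}$, by \eqref{eq:integral} and Proposition \ref{prop:two} (2). Since $R$ is finite over $\mathbb{Z}$, each $\chi$ takes values in $\cO$ and each $\varepsilon_\chi$ lies in $R\ot\Qbar$. So both sides of the proposed equation lie in $E$.

The $\Qbar$-linear maps $\varphi:E\to\Qbar$ with $\varphi(R)\subseteq\cO$ separate the points of $E$, as any linear functional can be rescaled to have this property. Fix such a $\varphi$ and take
\[
\psi(y)=\varphi\big(\bar{y}^{[n]}\big)\ \ \text{for }y\in R\ot\Qbar,\qquad f(j)=\varphi\big(v_{jn}(X)\big)\ \ \text{for }j\geq 0.
\]
We must show that $\psi(x_{ss})=f(0)$. We have $\psi(R)\subseteq\cO$ by \eqref{eq:integral}. By \eqref{eq:integral} and Lemma \ref{lem:poly}, $f$ is a polynomial function with values in $\cO$. Let $d$ be a bound for its degree.

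Choose a number field $K$ which contains $\varphi(R)$ and all $\chi(R)$, and over which the $\varepsilon_\chi$ are defined. Let $\cO_K$ be its ring of integers, and choose an integer $N\geq 1$ so that all $\varepsilon_\chi$ lie in $R\ot\cO_K[1/N]$. Infinitely many primes split completely in $K$. Let $p$ be such a prime with
\[
p>\max\{d,\ N,\ \rank R\}.
\]
Then $a^p\equiv a$ modulo $p\cO_K$ for all $a$ in $\cO_K$. We establish three congruences.

First, Newton's formula expresses $f(p)$ as $\sum_{k=0}^d\binom{p}{k}(\Delta^kf)(0)$, where $\Delta$ is the forward difference. These differences lie in $\cO$, and $p$ divides $\binom{p}{k}$ for $1\leq k\leq d$. So
\begin{equation}\label{eq:c1}
f(p)\equiv f(0)\mod p\cO.
\end{equation}

Second, choose a $\rho_{pn}(X)$-flag in $X^{\ot pn}$, with factors $b_i$ and roots of unity $\zeta_i$ as scalars. By Lemma \ref{lem:rho} it is also a $\rho_n(X^{\ot p})$-flag, with scalars $\zeta_i^p$. Take $\beta_i=\varphi(s(b_i))$, which lies in $\cO_K$. Since $x^p=s(X^{\ot p})$, Proposition \ref{prop:two} gives
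\[
f(p)=\sum_i\zeta_i\beta_i\quad\text{and}\quad\psi(x^p)=\varphi\big(v_n(X^{\ot p})\big)=\sum_i\zeta_i^p\beta_i.
\]
As $\beta_i^p\equiv\beta_i$, we find that
\begin{equation}\label{eq:c2}
\psi(x^p)\equiv f(p)^p\mod p\cO.
\end{equation}

Third, both $x_{ss}$ and $x_{nil}$ lie in the commutative ring $R\ot\cO_K[1/N]$, and $x_{nil}^p=0$ since $p>\rank R$. Modulo $p$ in this ring we therefore have
\[
x^p\equiv x_{ss}^p+x_{nil}^p=\sum_\chi\chi(x)^p\varepsilon_\chi\equiv x_{ss}.
\]
We apply $\psi$ to get
\begin{equation}\label{eq:c3}
\psi(x_{ss})\equiv\psi(x^p)\mod p\,\cO[1/N].
\end{equation}

Now $f(0)=\dim(X)\varphi(1)$ lies in $\cO_K$, so that $f(0)^p\equiv f(0)$. By \eqref{eq:c1}--\eqref{eq:c3}, the algebraic number
\[
\alpha=\psi(x_{ss})-f(0)
\]
lies in $p\,\cO[1/N]$. This number does not depend on $p$. Its norm is thus an element of $\mathbb{Z}[1/N]$ which is divisible by infinitely many primes not dividing $N$. Hence $\alpha=0$.
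\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The element $1-\varepsilon_{\dim}$ is its own semisimple part and has dimension $0$. So $(1-e)^{[n]}=0$ by Proposition \ref{prop:ss}. By Lemma \ref{lem:ideal} we then have $((1-e)z)^{[n]}=0$ for all $z$ in $A$.
\end{proof}

\section{Torus links}
\label{sect:torus}

We continue with a quasi-finite category $\C$ and a period $n$. By Lemma \ref{lem:finite}, the results below apply to all finite ribbon categories.

\subsection{Releasing a strand}

\begin{theorem}\label{thm:release}
Let $\mt$ be a modified trace on an ideal $\I\subseteq\C$. Take $P$ and $Q$ in $\I$, and $Y$ in $\C$. For all endomorphisms $f$ of $P$, $g$ of $Q$, and $h$ of $Y$, we have
\[
\mt_{P\ot Q\ot Y}\big(\theta^n_{P\ot Q\ot Y}(f\ot g\ot h)\big)=\tr(h)\ \mt_{P\ot Q}\big(\theta^n_{P\ot Q}(f\ot g)\big).
\]
\end{theorem}

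\begin{proof}
Consider the linear function $\lambda(z)=\mt_P(z^{[n]}_P\theta_P^nf)$ on $A$. By \eqref{eq:v}, Proposition \ref{prop:two} (2), and Lemma \ref{lem:s} (2), the two sides of the proposed equation are
\[
\lambda\big(s(Q,g)s(Y,h)\big)\quad\text{and}\quad\tr(h)\,\lambda\big(s(Q,g)\big).
\]
Their difference is $\lambda(s(Q,g)y)$, where $y=s(Y,h)-\tr(h)\cdot 1$. By Theorem \ref{thm:local} we may replace $y$ with $u=ey$ in this expression. Since $\dim y=0$, the element $u$ is nilpotent.

Take $W=P^{\ot n}$. By \eqref{eq:cable} and the partial trace property of $\mt$,
\[
\lambda\big(s(Q,g)u\big)=\mt_W\Big(s(Q,g)_W\ u_W\,\rho_n(P)\,(f\ot 1)\Big).
\]
By naturality $u_W$ commutes with all endomorphisms of $W$. Hence $u_W\rho_n(P)(f\ot 1)$ is nilpotent, and the above trace vanishes by Lemma \ref{lem:swap}.
\end{proof}

\subsection{Comparison with the unlink}

\begin{theorem}\label{thm:unlink}
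Let $\mt$ be a modified trace on an ideal $\I\subseteq\C$, and take $m\geq 3$. Give $T(m,mn)$ any framing and any coloring by objects in $\I$. Then $F'_{\mt}$ takes the same value on this link as on the $m$ component unlink with the same framings and colors. This value is $0$ when $\I$ is proper.
\end{theorem}

\begin{proof}
Let the $i$-th component have color $X_i$ and framing $a_i$, and take $g_i=\theta_{X_i}^{a_i-n}$. The two invariants are
\[
\mt\big(\theta^n_{X_1\ot\cdots\ot X_m}(g_1\ot\cdots\ot g_m)\big)\quad\text{and}\quad\mt\big(\theta_{X_1}^{a_1}\big)\prod_{i\geq 2}\tr\big(\theta_{X_i}^{a_i}\big).
\]
Suppose that $\I$ is proper. The second invariant vanishes by Lemma \ref{lem:proper}. By Theorem \ref{thm:release}, with $Y=X_3\ot\cdots\ot X_m$, the first is a multiple of $\tr(g_3\ot\cdots\ot g_m)$, and so vanishes as well.

If $\I=\C$ then $\mt$ is a scalar multiple of $\tr$, by the partial trace property at the unit. In this case the two invariants agree since $\tr(\theta^ng)=\tr(g)$ for all $g$, by \eqref{eq:framing}.
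\end{proof}

With more components one can dispense with the modified trace altogether.

\begin{corollary}
Let $X_1,\dots,X_k$ be objects of dimension $0$, with $k\geq\rank R$. Then for any object $W$ we have
\[
\ptr_{X_1\ot\cdots\ot X_k}\big(\theta^n_{W\ot X_1\ot\cdots\ot X_k}\big)=0.
\]
\end{corollary}

\begin{proof}
The left side is $z^{[n]}_W\theta_W^n$ for $z=\prod_is(X_i)$. The element $ez$ is a product of $k$ nilpotent elements in the commutative algebra $A$, which has dimension at most $k$. So $ez=0$, and Theorem \ref{thm:local} applies.
\end{proof}

\subsection{Example: The third Kashaev invariant}
\label{sect:example}

We check Theorem \ref{thm:unlink} in a case which can be computed by hand. Let $V_j$ be the $j$-dimensional simple module for $U_q(\mathfrak{sl}_2)$ at generic $q$. It has dimension $[j]$ and twist $q^{(j^2-1)/2}$. Up to a framing factor, the third Kashaev invariant is obtained by coloring a link with $V_3$, dividing by $[3]$, and evaluating at $q=e^{\pi i/3}$ \cite{mm01}.

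Since $V_3^{\ot 3}=V_1\oplus 3V_3\oplus 2V_5\oplus V_7$, we have for any $n\geq 1$
\[
\frac{\tr(\theta^n_{V_3^{\ot 3}})}{[3]}=[3]^2+3(q^{4n}-1)+\frac{(q^{12n}-1)\big(2[5]+(q^{12n}+1)[7]\big)}{[3]}.
\]
At $q=e^{\pi i/3}$ we have $[5]=-1$ and $[7]=1$. So both factors in the last numerator vanish, while $[3]$ has a simple zero. The invariant of $T(3,3n)$ is therefore $3(q^{4n}-1)$, which is zero exactly when $3$ divides $n$.

For two strands we have instead
\[
\frac{\tr(\theta^n_{V_3^{\ot 2}})}{[3]}=[3]+(q^{4n}-1)+\frac{(q^{12n}-1)[5]}{[3]}.
\]
When $3$ divides $n$ this evaluates to a nonzero multiple of $n$. So Theorem \ref{thm:unlink} does not extend to $m=2$.

\section{Generic colors}
\label{sect:generic}

Categories with continuous families of simples are generally not quasi-finite. We reduce to the quasi-finite case by passing to satellites of winding number zero.

\subsection{Whitehead doubles}

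Recall that $L_n$ is obtained from $T(3,3n)$ by replacing each component with its untwisted Whitehead double. Its components are unknotted, and all of its linking numbers are zero.

\begin{lemma}\label{lem:nonsplit}
The links $L_n$, $n\geq 2$, are non-split and pairwise distinct.
\end{lemma}

\begin{proof}
The exterior of $L_n$ is obtained from the exterior of $T(3,3n)$ by attaching a Whitehead link exterior along each boundary torus. Each of these four pieces is the exterior of a non-split link with at least two components, and so is irreducible with incompressible boundary. Their union is therefore irreducible, and $L_n$ is non-split.

The Whitehead pieces are hyperbolic. The remaining piece is Seifert fibered over a pair of pants, with one exceptional fiber of order $n$. Hence $n$ is recovered from the JSJ decomposition.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\D$ be a $\mathbb{C}$-linear ribbon category, with a modified trace $\mt$ on a proper ideal $\I$. Let $\C\subseteq\D$ be a full ribbon subcategory which is a quasi-finite tensor category with period $n$. Suppose that $V_1$, $V_2$, $V_3$ are objects in $\I$ for which each $V_i\ot V_i^\ast$ lies in $\C$. Then $F'_{\mt}(L_n)=0$ for the coloring by the $V_i$, and any framing.
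\end{theorem}

\begin{proof}
Take $U_i=V_i\ot V_i^\ast$. When cut along a meridional disk, the $i$-th Whitehead pattern becomes a tangle on two antiparallel strands, and so defines an endomorphism $g_i$ of $U_i$. We absorb into $g_i$ all twists which are needed to correct the framings. Then
\[
F'_{\mt}(L_n)=\mt\big(\theta^n_{U_1\ot U_2\ot U_3}(g_1\ot g_2\ot g_3)\big).
\]
The $U_i$ lie in the ideal $\I\cap\C$ of $\C$, on which $\mt$ restricts to a modified trace. By Theorem \ref{thm:release} the above expression is a multiple of $\tr(g_3)$, which is zero by Lemma \ref{lem:proper}.
\end{proof}

\subsection{Unrolled quantum groups}
\label{sect:unrolled}

Let $\D$ be the category of finite-dimensional weight modules over the unrolled restricted quantum group of a simple Lie algebra $\mathfrak{g}$, at a root of unity $q$. It is a ribbon category with a modified trace on its proper ideal of projectives. We refer to \cite{cgp15} for $\mathfrak{g}=\mathfrak{sl}_2$ and $q=e^{\pi i/r}$ with $r\geq 2$, in which case $F'_{\mt}$ is the $r$-th multivariable ADO invariant. For general $\mathfrak{g}$ we take $q$ of odd order, as in \cite{gp18}.

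Let $\Lambda$ be the root lattice, with its integral form. We only use the following features of $\D$, and our conclusion holds at any other root of unity for which they are available.
\begin{enumerate}
\item[(a)] A simple module $L(\lambda)$ is determined by its highest weight $\lambda$, and all of its weights lie in $\lambda+\Lambda$.
\item[(b)] The $R$-matrix is the product of the operator $q^{(\lambda,\mu)}$ on weight spaces with a quasi-$R$-matrix. The latter acts trivially if the root vectors vanish on one of the two factors.
\item[(c)] There is an element $\kappa$ in $\Lambda$ for which the pivot acts on weight $\lambda$ by $q^{(\kappa,\lambda)}$, and the twist acts on $L(\lambda)$ by $q^{(\lambda,\lambda)+(\kappa,\lambda)}$, up to conventional signs in the exponents.
\end{enumerate}

\begin{lemma}\label{lem:unrolled}
The full subcategory $\D_0\subseteq\D$ of modules with weights in $\Lambda$ is quasi-finite. Any $n>0$ with $q^n=1$ is a period.
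\end{lemma}

\begin{proof}
The subcategory $\D_0$ is closed under subquotients, sums, products, and duals. By (c) the twist acts on each of its simples by an integer power of $q$, so that $n$ is a period.

For $\mu$ in $n\Lambda$ the grouplike generators act trivially on weight $\mu$. So there is a one-dimensional module $\mathbb{C}_\mu$ of this weight on which the root vectors vanish. By (b) its double braiding with any object in $\D_0$ is trivial, and by (c) it has dimension $1$. Thus $s(\mathbb{C}_\mu)=1$ on $\D_0$. By (a) we have $L(\lambda+\mu)\cong L(\lambda)\ot\mathbb{C}_\mu$, so that $s(L(\lambda))$ depends only on the class of $\lambda$ in the finite group $\Lambda/n\Lambda$. Hence $R$ is finitely generated.
\end{proof}

\begin{theorem}\label{thm:ado}
If $q^n=1$, then $F'_{\mt}(L_n)=0$ for every coloring of $L_n$ by simple projective objects in $\D$. In particular, the $r$-th multivariable ADO invariant of $L_n$ vanishes identically whenever $2r$ divides $n$.
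\end{theorem}

\begin{proof}
By (a), the product $V\ot V^\ast$ lies in $\D_0$ for any simple $V$. We apply Theorem \ref{thm:generic} with $\C=\D_0$, which is permitted by Lemma \ref{lem:unrolled}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:additive}}
\label{sect:additive}

The argument is the usual one for additivity of traces (cf.\ \cite[Section 4.7]{egno15}), with an extra factor of $W$ carried along.

\begin{proof}[Proof of Proposition \ref{prop:additive}]
Let $i:Y'\to Y$ and $\pi:Y\to Y''$ be the given maps. Write $ev_Y:Y\ot Y^\ast\to\unit$ for the pivotal evaluation, and take
\[
G=(1_W\ot ev_Y)(F\ot 1):W\ot Y\ot Y^\ast\to W.
\]
Then $\ptr_Y(F)=G(1_W\ot coev_Y)$. Define $G'$ and $G''$ in the same way from $F'$ and $F''$.

Let $B$ be the kernel of $\pi\ot i^\ast:Y\ot Y^\ast\to Y''\ot(Y')^\ast$. Since the tensor product is biexact,
\[
B=Y'\ot Y^\ast+Y\ot(Y'')^\ast.
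\]
The maps $1\ot i^\ast$ and $\pi\ot 1$ restrict to maps
\[
a':B\to Y'\ot(Y')^\ast\quad\text{and}\quad a'':B\to Y''\ot(Y'')^\ast.
\]
As $\pi i=0$ the map $coev_Y$ factors through $B$, and we have $a'\,coev_Y=coev_{Y'}$ and $a''\,coev_Y=coev_{Y''}$. So it suffices to show that
\[
G|_{W\ot B}=G'(1_W\ot a')+G''(1_W\ot a'').
\]
On $W\ot Y'\ot Y^\ast$ the map $a''$ vanishes, and the equation follows from the identities
\[
F(1\ot i)=(1\ot i)F'\quad\text{and}\quad ev_Y(i\ot 1)=ev_{Y'}(1\ot i^\ast).
\]
On $W\ot Y\ot(Y'')^\ast$ the map $a'$ vanishes, and the equation follows from the identities
\[
ev_Y(1\ot\pi^\ast)=ev_{Y''}(\pi\ot 1)\quad\text{and}\quad(1\ot\pi)F=F''(1\ot\pi).
\]
These two subobjects span $W\ot B$.
\end{proof}

\end{document}
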